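\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\str}{\mathsf{str}}
\newcommand{\wstr}{\mathsf{wstr}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\cs}{\mathsf{case}}
\newcommand{\ttt}{\mathsf{tt}}
\newcommand{\fff}{\mathsf{ff}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DTT}{\mathsf{DTT}}
\newcommand{\STT}{\mathsf{STT}}
\newcommand{\Gamecat}{\mathbf{Game}_!}
\newcommand{\SGame}{\mathbf{SGame}}

\begin{document}
\title{Games for Dependent Types, by Proxy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Abramsky, Jagadeesan and V\'ak\'ar showed that history-free winning strategies
on AJM-games model intensional dependent type theory, and that this semantics is
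faithful and, at a large class of types over finite inductive families, fully
complete. We prove their theorem by a simpler construction. A type is an
ordinary game with a relation saying which partial strategies may stand in for
which winning ones. The laws of the model are then inherited from the simply
typed case, and definability follows from one lemma on least stand-ins.

Completeness holds with any number of strictly positive $\Id$-types. We also
isolate the rule that the syntax has to admit for completeness, and show that it
cannot be omitted.
\end{abstract}

\section{Introduction}

In dependent type theory ($\DTT$), the type of a result may mention the
arguments from which it is computed. Types can therefore serve as
specifications. Over finite ground types, the programs being specified are still
simply typed programs, and game semantics gives an exact account of
those~\cite{AJM}. A game semantics for $\DTT$ has to say which of them meet which
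specifications.

Abramsky, Jagadeesan and V\'ak\'ar gave the first answer~\cite{AJV}, with a long
version in~\cite{VJA} and a further account in~\cite{Vak}. They put the
dependency into the rules of play. Type families are continuous families of
subgames, $\Pi$-games are defined move by move by quantifying over the arguments
compatible with the play so far, and these games are then saturated under
Opponent moves. Comprehension fails for the resulting structure, so contexts are
added as formal lists. Copycat, composition and the decomposition of strategies
all have to be re-examined in this setting. Yamada~\cite{Yam} later avoided the
lists through a new variant of games, but set aside full completeness for a
syntax~\cite[Sect.~5.8]{Yam19}. Blot and Laird~\cite{BL} model a different
theory, with universes and recursive families, in concrete data structures.

We leave the games unchanged and put the dependency into a relation
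$a'\Vdash a$, read ``the strategy $a'$ is a \textbf{proxy} for the winning
strategy $a$''. A proxy has to agree with $a$ when used as its type allows, and
may diverge otherwise. Terms are the winning strategies that preserve proxies.
Such strategies evidently compose. For definability, we run a term on a proxy
that checks its arguments and diverges if they are ill-typed. As the term still
has to answer, the arguments it passes are well-typed. No argument after
Section~\ref{sec:games} mentions a play.

Several ingredients are borrowed. Attaching specifications to simply typed
programs is the idea of deliverables~\cite{MB} and of realizability, and
Streicher~\cite{Str} obtained intensionality by keeping invalid elements
alongside the valid ones. As in~\cite{AJV}, which follows~\cite{PS}, a proof of
$\Id_A(a,b)$ is an element of the game for $A$. As in~\cite{Yam}, a
$\Sigma$-type lives on a product of games. Our argument checkers resemble
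higher-order contracts~\cite{FF}, and are built by the simultaneous induction
familiar from density theorems~\cite{Ber} and from normalisation by evaluation
over the Booleans~\cite{AU}. The induction on normal forms is that
of~\cite{AJM,Abr00}. What we add is the use of partial proxies, and of the least
ones in particular, in place of conditions on plays.

In the following sections we prove the main result of~\cite{AJV} in this form.

\begin{theorem}\label{thm:main}
There is a category with families, whose morphisms and terms are history-free
winning strategies on AJM-games, with the following properties.
\begin{enumerate}
\item It has $1$-, $\Sigma$- and $\Pi$-types with $\beta$ and $\eta$, and
intensional $\Id$-types.
\item Streicher's three criteria of intensionality and uniqueness of identity
proofs hold in it, while function extensionality fails.
\item A full subcategory also has finite inductive families and interprets
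$\DTT$ faithfully.
\item This interpretation is fully and faithfully complete, in $\Id$-free
contexts, at $\Id$-free types and at types with any number of strictly positive
occurrences of $\Id$-types over $\Id$-free types.
\end{enumerate}
\end{theorem}

Two points about the statement should be kept in mind.
\begin{itemize}
\item The model witnessing it is not the category of context games
of~\cite{AJV}, and we do not claim that the two are equivalent. From earlier
work we assume only facts about simple types.
\item The calculus is not fixed in~\cite{AJV}, which refers to the long version.
As we recall it, the treatment in~\cite{VJA,Vak} defines equality of terms by
translation to simple types and has an extensionality rule ranging over closed
terms. We borrow both ideas. We have not compared our rules with theirs one by
one, and so specify the calculus in Section~\ref{sec:compl}. Our rule over closed
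terms is necessary as well as sufficient for completeness
(Theorem~\ref{thm:compl}). Without some such rule, completeness also fails for
the model of~\cite{AJV} (Proposition~\ref{prop:need}).
\end{itemize}

\section{A Category of Games}\label{sec:games}

We take AJM-games and their connectives as known~\cite{AJM,AJ09,Abr97}, and
collect here what we use. All strategies are history-free. A strategy on $G$ is
\textbf{winning} if it responds to every legal Opponent move and its infinite
plays lie in the winning set $W_G$. We write $\wstr(G)\subseteq\str(G)$ for the
winning strategies among all strategies, and $\bot$ for the strategy that never
responds.

\begin{theorem}[\cite{AJM,AJ09,Abr97}]\label{thm:ccc}
Games, with the strategies on $G\Rightarrow H:={!G}\multimap H$ as morphisms,
form a cartesian closed category (ccc) with terminal object $I$ and product
$\&$. Its operations preserve directed unions of strategies. The winning
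strategies form a sub-ccc $\Gamecat$.
\end{theorem}

We use $\lambda$-notation for this structure and write $fa$ for application. The
flat game on a set $O$, also written $O$, has one question, whose answers are
the elements of $O$. Its strategies are $\bot$ and the constants $c\in O$, and
the constants are the winning ones.

The \textbf{simple types} are built by $1$, $\times$ and $\Rightarrow$ from
ground types, which are non-empty finite sets. We identify them with the games
they denote. The calculus $\STT$ is the $\lambda$-calculus with pairs over these
types, with constants $c:O$ and, at every type, terms $\cs(N,(M_c)_{c\in O})$
for $N:O$. Its equality $\equiv$ is generated by $\beta$, $\eta$ and
\begin{gather*}
\cs(c,(M_d)_d)\equiv M_c,\qquad\qquad \cs(N,(c)_c)\equiv N,\\
E[\cs(N,(M_c)_c)]\equiv\cs(N,(E[M_c])_c),
\end{gather*}
where $E$ is $[\,]M$, $\pi_i[\,]$ or $\cs([\,],(P_d)_d)$. The calculus
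$\STT_\Omega$ has in addition a constant $\Omega$, denoting $\bot$, at each
ground type. At ground types, $\cs$ denotes the usual winning strategy that asks
for $N$ and then plays the selected branch; at other types it is defined
pointwise. Then $\cs(\bot,\ldots)=\bot$, the equations hold in games, and terms
of $\STT$ denote winning strategies.

\textbf{Normal forms} $M$ and \textbf{spines} $N$ are given by
\[
M::=\langle\rangle\mid\langle M,M\rangle\mid\lambda x.M\mid c\mid
\cs(N,(M_c)_c),\qquad N::=x\mid\pi_iN\mid NM,
\]
with $\cs$ used at ground types only. A \textbf{tree} is a possibly infinite
normal form in which $\Omega$ may stand for a normal form of ground type.

\begin{theorem}[{\cite[Sect.~3]{AJM}, \cite{Abr00}}]\label{thm:ajm}
At simple types, in any context, strategies correspond bijectively to trees. The
strategy of a tree is the union of the denotations of its finite truncations.
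\end{theorem}

This is the standard result for PCF, read with finite ground types and products,
as it is in~\cite{AJV}. We spell out two known consequences.

\begin{lemma}\label{lem:nf}
At simple types, every winning strategy is the denotation of a unique normal
form. Terms of $\STT$ with the same denotation are equal under $\equiv$.
\end{lemma}

Opponent can follow any branch of a tree: after each Player question she either
answers it or opens one of its arguments. So the tree of a winning strategy has
no $\Omega$. Suppose it had an infinite branch, and consider the play along it.
An infinite play of $G_1\Rightarrow\cdots\Rightarrow G_n\Rightarrow O$ is
winning exactly when it has an infinite thread in some $G_i$ that lies outside
$W_{G_i}$. In our play, an infinite thread opened by Player has just one
subthread, which is infinite. By induction on types, the infinite threads opened
by Player therefore lie in their winning sets, and those opened by Opponent do
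not. The whole play is opened by Opponent, a contradiction. By K\"onig's lemma
the tree is finite.

It remains to show that every term is equal to a normal form. By $\eta$ and the
third equation, we may assume that each $\cs$ has ground type. Treat these as
constants and take the $\eta$-long $\beta$-normal form. Now process its ground
subterms from the inside out. A spine $N$ becomes $\cs(N,(c)_c)$. A term
$\cs(P,(M_c)_c)$ with normal parts is normalised by recursion on $P$, using the
first equation if $P$ is a constant and the third otherwise.\qed

\medskip
Define $\lesssim$ on strategies of simple type as follows. At ground types,
$a\lesssim b$ if $a=\bot$ or $a=b$. At products it is componentwise. At function
types, $f\lesssim g$ if $a\lesssim b$ implies $fa\lesssim gb$.

\begin{lemma}\label{lem:mono}
The relation $\lesssim$ is a preorder with least element $\bot$. In particular,
every strategy of function type is monotone.
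\end{lemma}

Closed terms of $\STT_\Omega$ are related to themselves, by the fundamental
lemma of logical relations. By induction on types, if $a_n\lesssim b_n$ for two
increasing chains, then $\bigcup a_n\lesssim\bigcup b_n$. So $\lesssim$ is
reflexive, by Theorem~\ref{thm:ajm}. Transitivity follows by induction, as
$f\lesssim g\lesssim h$ and $a\lesssim b$ give $fa\lesssim ga\lesssim hb$.
Finally, $\bot$ is least because $\bot a=\bot$ and $\pi_i\bot=\bot$.\qed

\section{Dependent Games with Proxies}\label{sec:dep}

We now add specifications. Until Section~\ref{sec:compl}, the underlying games
are arbitrary.

\begin{definition}[Specified Game]
A \textbf{specified game} $X$ is a game $|X|$, its \textbf{carrier}, with a
relation ${\Vdash_X}\subseteq\str|X|\times\wstr|X|$ such that $a'\Vdash_Xa$
implies $a\Vdash_Xa$. When $a'\Vdash_Xa$, we call $a$ \textbf{valid} and $a'$ a
\textbf{proxy} for $a$.

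A \textbf{dependent game} $Y$ over $X$ is a game $|Y|$ with, for each
$a\in\wstr|X|$, valid or not, a specified game $Y(a)$ whose carrier is $|Y|$.
\end{definition}

\begin{definition}[Sum and Product]
For $Y$ over $X$, the specified game $\Sigma(X,Y)$ has carrier
$|X|\mathbin{\&}|Y|$ and
\[
\langle a',b'\rangle\Vdash\langle a,b\rangle\quad\text{iff}\quad
a'\Vdash_Xa\ \text{ and }\ b'\Vdash_{Y(a)}b.
\]
The specified game $\Pi(X,Y)$ has carrier $|X|\Rightarrow|Y|$ and, for winning
$f$,
\[
f'\Vdash f\quad\text{iff}\quad
f'a'\Vdash_{Y(a)}fa\ \text{ and }\ fa'\Vdash_{Y(a)}fa\quad
\text{whenever }a'\Vdash_Xa.
\]
\end{definition}

The second condition for $\Pi$ ensures that $f'\Vdash f$ implies $f\Vdash f$.

Every game is a specified game, with equality of winning strategies as its
relation. We regard $I$ and $\BB=\{\ttt,\fff\}$ in this way. For a dependent
example, let $P$ over $\BB$ have the flat carrier $\{e\}$, with $e\Vdash e$ in
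$P(\ttt)$ and the empty relation in $P(\fff)$.

This example shows why proxies may be partial. Consider the winning strategy
$\lambda h.\,he$ as a candidate for the type $(P(\fff)\to\BB)\to\BB$. It returns
a Boolean on every winning $h$, although it passes $h$ an ill-typed argument.
But $P(\fff)$ has no valid strategy, so $\bot$ is a proxy for every winning $h$.
On $\bot$ the candidate diverges, and so it is not valid.

\section{A Category with Families of Specified Games}\label{sec:cwf}

Recall from~\cite{Hof} that a category with families (CwF) is a category with a
terminal object, sets $\Ty(\Gamma)$ and $\Tm(\Gamma,A)$ on which morphisms $f$
act by a functorial substitution $-\{f\}$, and a comprehension. The last
provides objects $\Gamma.A$ such that morphisms $\Delta\to\Gamma.A$ correspond,
naturally in $\Delta$, to pairs of $f:\Delta\to\Gamma$ and
$t\in\Tm(\Delta,A\{f\})$.

Let $\SGame$ have the specified games as objects, and let $\Ty(\Gamma)$ consist
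of the dependent games over $\Gamma$. Put
\begin{align*}
\SGame(\Delta,\Gamma)&:=\{f\in\wstr(|\Delta|\Rightarrow|\Gamma|)\mid
 \delta'\Vdash\delta\text{ implies }f\delta'\Vdash_\Gamma f\delta\},\\
\Tm(\Gamma,A)&:=\{t\in\wstr(|\Gamma|\Rightarrow|A|)\mid
 \gamma'\Vdash\gamma\text{ implies }t\gamma'\Vdash_{A(\gamma)}t\gamma\}.
\end{align*}

\begin{theorem}\label{thm:cwf}
$\SGame$ is a CwF, with terminal object $I$ and
\[
A\{f\}(\delta):=A(f\delta),\qquad t\{f\}:=t\circ f,\qquad
\Gamma.A:=\Sigma(\Gamma,A).
\]
\end{theorem}

Identities preserve $\Vdash$. Chaining the defining implications shows that
composites are morphisms and that $t\{f\}$ is a term. By the definition of
$\Sigma$, a winning strategy $\langle f,t\rangle$ is a morphism
$\Delta\to\Gamma.A$ exactly when $f$ is a morphism and $t$ is a term of
$A\{f\}$. Functoriality and naturality are inherited from $\Gamecat$.\qed

\section{Semantic Type Formers}\label{sec:formers}

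The type formers are defined fibre by fibre, and their term formers are
operations of the ccc $\Gamecat$. All of them therefore commute strictly with
substitution. What has to be checked is that the term formers yield terms.

\begin{theorem}\label{thm:pi}
$\SGame$ has $1$-, $\Sigma$- and $\Pi$-types satisfying $\beta$ and $\eta$.
\end{theorem}

For $A\in\Ty(\Gamma)$ and $B\in\Ty(\Gamma.A)$, let $1(\gamma):=I$ and
\[
(\Sigma_AB)(\gamma):=\Sigma(A(\gamma),B(\gamma,-)),\qquad
(\Pi_AB)(\gamma):=\Pi(A(\gamma),B(\gamma,-)).
\]
The unique strategy into $I$ is a term of $1$. A pair $\langle a,b\rangle$ is a
term of $\Sigma_AB$ exactly when $a$ is a term of $A$ and $b$ is one of
$B\{\langle\mathsf{id},a\rangle\}$. The currying of a winning strategy $t$ is a
term of $\Pi_AB$ exactly when, for all $\gamma'\Vdash\gamma$ and $a'\Vdash a$,
\[
t(\gamma',a')\Vdash t(\gamma,a)\quad\text{and}\quad
t(\gamma,a')\Vdash t(\gamma,a).
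\]
The first condition says that $t\in\Tm(\Gamma.A,B)$. The second is a special
case of the first, as $\gamma\Vdash\gamma$. So pairing and currying restrict to
the required bijections.\qed

\medskip
Define $\Id_A$ over $\Gamma.A.A$ to have carrier $|A|$ and
\[
p'\Vdash_{\Id_A(\gamma,a,b)}p\quad\text{iff}\quad
a=b=p\ \text{ and }\ p'\Vdash_{A(\gamma)}p.
\]

\begin{theorem}\label{thm:id}
These types satisfy the introduction, elimination and $\beta$-rules for $\Id$,
and uniqueness of identity proofs.
\end{theorem}

The strategy $\refl(\gamma,a):=a$ is a term by definition. Let $C$ be a type
over $\Gamma.A.A.\Id_A$ and $d$ a term of its restriction along
$(\gamma,a)\mapsto(\gamma,a,a,a)$. Put $J(d)(\gamma,a,b,p):=d(\gamma,p)$. If
$(\gamma',a',b',p')\Vdash(\gamma,a,b,p)$, then $a=b=p$ and
$(\gamma',p')\Vdash(\gamma,p)$. Hence $d(\gamma',p')\Vdash d(\gamma,p)$ in
$C(\gamma,p,p,p)=C(\gamma,a,b,p)$, and $J(d)$ is a term. The $\beta$-rule holds
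in any ccc. Finally, if $p$ and $q$ are valid in $\Id_A(\gamma,a,b)$, then
$p=a=q$. So the projection to $p$ is a term of
$\Id_{\Id_A(a,b)}(p,q)$.\qed

\begin{theorem}\label{thm:int}
Function extensionality fails in $\SGame$, and Streicher's criteria~\cite{Str}
hold:
\begin{enumerate}
\item[(I1)] for some closed $A$, the terms $x$ and $y$ differ in the context
$x,y:A,\ z:\Id_A(x,y)$;
\item[(I2)] for some closed $A$ and some $B$ over $A$, the types $B(x)$ and
$B(y)$ differ in that context;
\item[(I3)] if a closed type $\Id_A(a,b)$ has a closed term, then $a=b$.
\end{enumerate}
\end{theorem}

For (I1) and (I2), take $A=\BB$ and $B=P$, and evaluate at the winning but
invalid strategy $(x,y,z)=(\ttt,\fff,\ttt)$. For (I3), a closed term is a valid
strategy, and $\Id_A(a,b)$ has one only if $a=b$. Lastly, let
\begin{equation}\label{eq:fg}
f_0:=\lambda x.\,\ttt,\qquad g_0:=\lambda x.\,\cs(x,(\ttt,\ttt)).
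\end{equation}
These terms of $\BB\to\BB$ agree on $\ttt$ and $\fff$, so $f_0$ is a term of
$\Pi_{x:\BB}\Id_\BB(f_0x,g_0x)$. They are different strategies, so
$\Id_{\BB\to\BB}(f_0,g_0)$ has no closed term.\qed

\section{Ground Types and Completeness Results}\label{sec:compl}

\subsubsection*{Syntax.}
We follow the scheme of~\cite{AJV} for ground types. A \textbf{finite inductive
family} $D$ is declared by a closed index type $A_D$ built without $\Pi$, a
non-empty finite set $O_D$ of new constructors, and a closed term $a_c:A_D$ for
each $c\in O_D$. Fibres may be empty, as for $P$ above, so the empty type is
available. There are types $D(s)$ for $s:A_D$, terms $c:D(a_c)$, and the rule
\[
\frac{\Gamma\vdash n:D(s)\qquad
\Gamma,x:A_D,y:D(x)\vdash C\ \mathsf{type}\qquad
\Gamma\vdash t_c:C[a_c,c]\ \ (c\in O_D)}
{\Gamma\vdash\cs(n,(t_c)_c):C[s,n]}.
\]
A proof of $\Id_{D(s)}(c,c')$, for distinct constructors $c$ and $c'$, gives a
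term $\mathsf{exfalso}$ of any type. Let $\DTT_0$ consist of these rules, the
structural rules, and the usual rules for $1$, $\Sigma$, $\Pi$ and intensional
$\Id$~\cite{Hof}.

\textbf{Erasure} $(-)^T$ maps this syntax to $\STT$. It sends $\Sigma$ to
$\times$, $\Pi$ to $\Rightarrow$, $D(s)$ to $O_D$ and $\Id_A(a,b)$ to $A^T$. On
terms, $\refl(a)^T:=a^T$ and $J(x.d;p)^T:=d^T[p^T/x]$, while $\mathsf{exfalso}$
goes to a fixed closed term of the relevant simple type. The other term formers
are kept. Two terms of a type are judgementally equal, $t\equiv u$, when
$t^T\equiv u^T$. This includes all the $\beta$-rules, the $\eta$-rules for $1$,
$\Sigma$, $\Pi$ and $D$, and the commuting conversions. Equality of types is the
induced congruence.

We interpret $D$ by the \textbf{finite dependent game} with flat carrier $O_D$
and
\[
c'\Vdash_{D(\alpha)}c\quad\text{iff}\quad c'=c\ \text{ and }\ \sem{a_c}=\alpha.
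\]
Let $\SGame_{\mathsf{fin}}$ be the full subcategory on the contexts whose types
are generated from these games by $1$, $\Sigma$, $\Pi$, $\Id$ and substitution.
Its carriers are simple types.

Put $\sem{t}:=\sem{t^T}$, and define $\sem{A}$ and $\sem{\Gamma}$ by recursion,
using the semantic type formers. The formulas for these make sense as soon as
the embedded terms have well-typed erasures. So the interpretation does not
depend on derivations, and it commutes with substitution.

By a \textbf{theory} we mean $\DTT_0$ extended by further typings of terms or
equations between types, compatible with erasure. It is \textbf{sound} if all
its judgements hold under $\sem{-}$.

\begin{theorem}[Soundness and Faithfulness]\label{thm:faith}
$\SGame_{\mathsf{fin}}$ supports finite inductive families, and $\DTT_0$ is
sound. In any sound theory, terms of the same type with the same denotation are
judgementally equal.
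\end{theorem}

Each $c$ is valid in $D(\sem{a_c})$. For the eliminator, let
$\gamma'\Vdash\gamma$. Then $n\gamma'=n\gamma=c$ for some $c$ with
$\sem{a_c}=s\gamma$. So the $\cs$ takes the values $t_c\gamma'$ and $t_c\gamma$
at $\gamma'$ and $\gamma$. These are related in
$C(\gamma,\sem{a_c},c)=C(\gamma,s\gamma,n\gamma)$. A context in which
$\Id_{D(s)}(c,c')$ has a term, for $c\neq c'$, has no valid strategy. Every
winning strategy out of it is then a term, which accounts for
$\mathsf{exfalso}$. With Theorems~\ref{thm:cwf}--\ref{thm:id} and the soundness
of $\STT$, this covers every rule, and soundness follows by induction on
derivations. Faithfulness is Lemma~\ref{lem:nf}.\qed

\medskip
Fix a sound theory. We omit $\sem{-}$ where no confusion can arise. A type is
\textbf{$\Id$-free} if it is built by $1$, $\Sigma$ and $\Pi$ from types $D(s)$
with $A_D$ $\Id$-free; the terms $s$ are unrestricted. A context is $\Id$-free
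if its types are. The \textbf{positive} types are given by
\[
A::=F\mid\Id_F(a,b)\mid\Sigma_{x:A}A\mid\Pi_{x:F}A,\qquad F\text{ $\Id$-free}.
\]
They include every type whose only $\Id$ occurs strictly positively. Both
classes are closed under substitution.

\subsubsection*{Least proxies.}
We first show that an $\Id$-free type can be checked by a program.

\begin{lemma}\label{lem:inv}
If $\Gamma\vdash A$ is an $\Id$-free type and $\gamma,\delta$ have a common
proxy $\gamma'$, then $A(\gamma)=A(\delta)$.
\end{lemma}

We use induction on $A$, the case of $1$ being trivial. In a type built without
$\Pi$, the relation $\Vdash$ is contained in equality. So for $A=D(s)$ we have
$s\gamma=s\gamma'=s\delta$. For $\Sigma_{x:B}C$ and $\Pi_{x:B}C$, we have
$B(\gamma)=B(\delta)$. If $b$ is valid there, then $(\gamma',b)$ is a common
proxy for $(\gamma,b)$ and $(\delta,b)$, so $C(\gamma,b)=C(\delta,b)$. The
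definitions of $\Sigma$ and $\Pi$ use no other fibres.\qed

\begin{definition}[Presentation]
A \textbf{presentation} of a specified game $X$ with simple carrier is a finite
set $K$ with strategies $r:|X|\Rightarrow K$ and $w_k:|X|$ for $k\in K$, all
definable in $\STT_\Omega$, such that for all strategies $a,a'$ and $k\in K$,
\begin{enumerate}
\item[(P1)] $ra=k$ iff $w_k\lesssim a$;
\item[(P2)] $a'\Vdash a$ iff $a$ is winning and $ra'=ra\neq\bot$.
\end{enumerate}
If $K$ is empty, we take $r=\bot$, with any ground codomain, and read a $\cs$ on
its result as $\bot$.
\end{definition}

By (P1), $rw_k=k$. If $a$ is winning and $ra=k$, then $w_k$ is therefore a
\textbf{least proxy} for $a$: it is a proxy for $a$ and lies $\lesssim$-below
all others. Moreover, every $k$ arises from a valid strategy. Indeed, replace
each $\Omega$ in a term for $w_k$ by a constant. This gives a winning $v_k$ with
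$w_k\lesssim v_k$, so that $rv_k=k$ and $w_k\Vdash v_k$.

\begin{lemma}\label{lem:pres}
If $A$ is an $\Id$-free type and $\gamma$ is valid, then $A(\gamma)$ has a
presentation. So does every $\Id$-free context.
\end{lemma}

We use induction on $A$. For $1$, take a singleton $K$, a constant $r$ and
$w_k=\langle\rangle$. For $D(s)$, let $K$ be the set of constructors valid in
the fibre, let $w_c=c$, and let $r$ return its argument if that lies in $K$ and
diverge otherwise.

For $\Sigma_{x:B}C$ and $\Pi_{x:B}C$, put $X:=B(\gamma)$ and $Y:=C(\gamma,-)$.
Take presentations $(K,r,w_k)$ of $X$ and $(K_k,r_k,w_{k,l})$ of $Y_k:=Y(v_k)$.
If $a$ is winning and $ra=k$, then $(\gamma,w_k)$ is a common proxy for
$(\gamma,a)$ and $(\gamma,v_k)$. By Lemma~\ref{lem:inv},
\begin{equation}\label{eq:fib}
Y(a)=Y_k\quad\text{for all winning $a$ with $ra=k$.}
\end{equation}

We present $\Sigma(X,Y)$ by the set of pairs $(k,l)$ with $l\in K_k$, and
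\[
r'\langle a,b\rangle:=\cs\bigl(ra,(\cs(r_kb,((k,l))_l))_k\bigr),\qquad
w'_{(k,l)}:=\langle w_k,w_{k,l}\rangle.
\]
Here (P1) holds componentwise, and so does (P2) in view of~\eqref{eq:fib}. As
$\Gamma.A=\Sigma(\Gamma,A)$, the same construction presents $\Id$-free contexts,
by induction on their length.

We present $\Pi(X,Y)$ by the set $\prod_{k\in K}K_k$ of tables $\varphi$. Let
$r'f$ evaluate $r_k(fw_k)$ for each $k$ in turn and return the table of results.
Let
\begin{equation}\label{eq:w}
w'_\varphi:=\lambda a.\,\cs(ra,(w_{k,\varphi(k)})_k).
\end{equation}
If $ra=k$ then $w_k\lesssim a$. By monotonicity, therefore,
\begin{equation}\label{eq:app}
r'f=\varphi\ \text{ and }\ ra=k\quad\text{imply}\quad r_k(fa)=\varphi(k).
\end{equation}

For (P1), suppose $r'f=\varphi$ and $a\lesssim b$. If $ra=\bot$, then
$w'_\varphi a=\bot\lesssim fb$. If $ra=k$, then $rb=k$, and
$w'_\varphi a=w_{k,\varphi(k)}\lesssim fb$ by~\eqref{eq:app}. So
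$w'_\varphi\lesssim f$. Conversely, $w'_\varphi\lesssim f$ gives
$w_{k,\varphi(k)}=w'_\varphi w_k\lesssim fw_k$ for each $k$, so $r'f=\varphi$.

For (P2), suppose $f'\Vdash f$. Since $w_k\Vdash v_k$, both $f'w_k$ and $fw_k$
are proxies for $fv_k$ in $Y_k$. Thus $r_k(f'w_k)=r_k(fw_k)\neq\bot$ for each
$k$, that is, $r'f'=r'f\neq\bot$. Conversely, let $f$ be winning with
$r'f'=r'f=\varphi$, and let $a'\Vdash a$, say $ra'=ra=k$. By~\eqref{eq:app},
$r_k$ sends each of $f'a'$, $fa'$ and $fa$ to $\varphi(k)$. So the first two are
proxies for the third in $Y_k$, which is $Y(a)$ by~\eqref{eq:fib}.\qed

\medskip
Formula~\eqref{eq:w} shows that the least proxy of a function diverges on
arguments that fail the check $r$. This gives our decomposition lemma. Call
$n\in\Tm(\Gamma,B)$ \textbf{tight} if $nw$ is a least proxy for $n\gamma$
whenever $w$ is a least proxy for $\gamma$.

\begin{lemma}[Decomposition]\label{lem:dec}
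For $\Id$-free contexts and types, the following hold.
\begin{enumerate}
\item Variables are tight, and so are projections of tight terms.
\item Let $n\in\Tm(\Gamma,\Pi_BC)$ be tight and
$u\in\wstr(|\Gamma|\Rightarrow|B|)$. Suppose that $nw(uw)\not\lesssim\bot$ for
every least proxy $w$ in $\Gamma$. Then $u\in\Tm(\Gamma,B)$, and the application
of $n$ to $u$ is tight.
\end{enumerate}
\end{lemma}

For the first part, let $\langle w_1,w_2\rangle$ be a least proxy for
$\langle a,b\rangle$ in some $\Sigma(X,Y)$. If $a'\Vdash a$ and $b'\Vdash b$,
then $\langle a',b\rangle$ and $\langle a,b'\rangle$ are proxies for
$\langle a,b\rangle$. So $w_1\lesssim a'$ and $w_2\lesssim b'$. This covers
projections, and also variables, as contexts are iterated sums.

For the second part, let $\gamma$ be valid and let $w$ be any least proxy for
it; one exists by Lemma~\ref{lem:pres}. Present $(\Pi_BC)(\gamma)$ as above and
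put $\varphi:=r'(n\gamma)$. Then $w'_\varphi$ is a proxy for $n\gamma$, so
$nw\lesssim w'_\varphi$ by tightness. Hence $nw(uw)\lesssim w'_\varphi(uw)$. By
the hypothesis and~\eqref{eq:w}, there is a $k$ with
\[
r(uw)=k\qquad\text{and}\qquad nw(uw)\lesssim w_{k,\varphi(k)}.
\]
If $\gamma'\Vdash\gamma$, then $w\lesssim\gamma'$ and $w\lesssim\gamma$. So
$r(u\gamma')=r(u\gamma)=k$, and $u\gamma'\Vdash u\gamma$. As $\gamma$ was
arbitrary, $u$ is a term. The application is then a term too, so $nw(uw)$ is a
proxy for $n\gamma(u\gamma)$. It lies below $w_{k,\varphi(k)}$, which is a least
proxy for $n\gamma(u\gamma)$ by~\eqref{eq:fib} and~\eqref{eq:app}. So it is
itself least.\qed

\subsubsection*{Completeness.}
We can now say exactly which sound theories define all the terms of the model.
For $\Id$-free $\Gamma$ and $A$, and $\Gamma\vdash a,b:A$, consider the rule
\[
\frac{a[\sigma]\equiv b[\sigma]\ \text{ for every closed substitution $\sigma$
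for $\Gamma$}}{\Id_A(a,b)\text{ is inhabited in context }\Gamma}\ (\omega).
\]

\begin{theorem}[Full and Faithful Completeness]\label{thm:compl}
For a sound theory, the following are equivalent.
\begin{enumerate}
\item[(i)] The theory is closed under $(\omega)$.
\item[(ii)] The conclusion of $(\omega)$ holds whenever
$\sem{a}\gamma=\sem{b}\gamma$ for all valid $\gamma$.
\item[(iii)] For $\Id$-free $\Gamma$ and positive $A$, every element of
$\Tm(\sem{\Gamma},\sem{A})$ is the denotation of a term $\Gamma\vdash t:A$,
unique up to $\equiv$.
\end{enumerate}
\end{theorem}

Closed substitutions denote valid strategies. So (i) implies (ii), by
faithfulness.

Assume (iii). Defining its components one after another, we see that every valid
strategy of an $\Id$-free context is the denotation of a closed substitution.
The premise of $(\omega)$ then gives $a\gamma=b\gamma$ for all valid $\gamma$.
So $\sem{a}$ is a semantic term of the positive type $\Id_A(a,b)$, and (i)
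follows.

It remains to derive (iii) from (ii). Uniqueness is Theorem~\ref{thm:faith}. By
Lemma~\ref{lem:nf}, it suffices to show that for each normal form $M$ with
$\sem{M}\in\Tm(\Gamma,A)$ there is a term $\Gamma\vdash t:A$ with $t^T\equiv M$.
We use induction on the size of $M$, for all $\Gamma$ and $A$, and for a given
$M$ we treat $\Id$-types last. Note that transport along an identity proof
preserves erasure up to $\equiv$, since it is obtained by applying $J$ to
$\lambda z.z$.

\smallskip\noindent\textit{Unit, pairs and functions.}
For $A=1$, take $\langle\rangle$. For $A=\Sigma_{x:B}C$ and
$M=\langle M_1,M_2\rangle$, induction gives $t_1:B$ from $M_1$ and then
$t_2:C[t_1]$ from $M_2$. Pair them. For $A=\Pi_{x:B}C$ and $M=\lambda x.M'$,
apply induction to $M'$ in the $\Id$-free context $\Gamma,x:B$, and abstract.

\smallskip\noindent\textit{Constants.}
Let $A=D(s)$ and $M=c$. For every valid $\gamma$, the constant $c$ is valid in
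$D(s\gamma)$, so $s\gamma=\sem{a_c}$. By (ii) there is a proof of
$\Id_{A_D}(a_c,s)$. Transport $c:D(a_c)$ along it.

\smallskip\noindent\textit{Case analysis.}
Let $A=D(s)$ and $M=\cs(N,(M_c)_c)$. We first type the spine $N$. For any least
proxy $w$ in $\Gamma$, the strategy $\sem{M}w$ is a constant, so
$\sem{N}w\neq\bot$. Applications and projections preserve the property of being
$\lesssim\bot$. Hence $\sem{N_0}w\not\lesssim\bot$ for each initial segment
$N_0$ of $N$.

We claim that each such $N_0$ is, up to $\equiv$, the erasure of a term of
$\Id$-free type with tight denotation. For the head variable and for
projections, this is Lemma~\ref{lem:dec}(1). Consider a segment $N_0U$, where
$N_0$ is the erasure of $n_0:\Pi_{y:B}C$. By Lemma~\ref{lem:dec}(2),
$\sem{U}\in\Tm(\Gamma,B)$. As $U$ is smaller than $M$, there is $u:B$ with
$u^T\equiv U$. Then $n_0u:C[u]$ is tight, by the same lemma. This proves the
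claim. In particular, we have $\Gamma\vdash n:D'(s')$ with $n^T\equiv N$, for
some family $D'$.

Each branch may rely on the value of $n$, so we record that value in the
context. Let $S:=\Sigma_{x:A_{D'}}D'(x)$. Declare a family $\Eq$ over
$S\times S$ with constructors
$e_c:\Eq(\langle a_c,c\rangle,\langle a_c,c\rangle)$ for $c\in O_{D'}$, and form
the $\Id$-free contexts
\[
\Gamma_c:=\Gamma,\ q:\Eq(\langle a_c,c\rangle,\langle s',n\rangle).
\]
If $(\gamma',q')\Vdash(\gamma,q)$ in $\Gamma_c$, then $n\gamma=c$, and hence
$n\gamma'=c$. Therefore
\[
\sem{M_c}\gamma'=\sem{M}\gamma'\ \Vdash\ \sem{M}\gamma=\sem{M_c}\gamma.
\]
So $M_c$ denotes a term of $A$ in $\Gamma_c$, and induction gives
$\Gamma_c\vdash t_c:A$ with $t_c^T\equiv M_c$. Put
\[
t:=\cs(n,(\lambda q.t_c)_c)\ \bigl(\cs(n,(e_c)_c)\bigr),
\]
where the first $\cs$ has motive
$\Eq(\langle x,y\rangle,\langle s',n\rangle)\to A$ and the second has motive
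$\Eq(\langle x,y\rangle,\langle x,y\rangle)$. Then $\Gamma\vdash t:A$. As $q$
does not occur in $M_c$, a commuting conversion and $\beta$ give $t^T\equiv M$.

\smallskip\noindent\textit{Identity types.}
Let $A=\Id_B(a,b)$. Then $\sem{M}$ is also a term of the $\Id$-free type $B$, so
the preceding cases give $m:B$ with $m^T\equiv M$. For valid $\gamma$ we have
$m\gamma=a\gamma=b\gamma$. By (ii) there are proofs of $\Id_B(m,a)$ and
$\Id_B(m,b)$. Transporting $\refl(m)$ along both gives a term of $A$ with
erasure $M$.\qed

\medskip
The premise of $(\omega)$ ranges over derivable terms, so the rule cannot simply
be listed as a clause of an inductive definition. The theorem shows that it can
nevertheless be adjoined.

\begin{corollary}\label{cor:dtt}
There is a sound theory $\DTT$ that extends $\DTT_0$ by the typings
$\Gamma\vdash\refl(a):\Id_A(a,b)$ for exactly those instances of $(\omega)$
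whose premise holds in $\DTT$. Its interpretation is faithful and satisfies
(iii).
\end{corollary}

Generate $\DTT$ by allowing this typing whenever $\Gamma\vdash a,b:A$ satisfy
the hypothesis of (ii). This is an ordinary inductive definition, and the new
rule is sound by the definition of $\Id_A$. The theory satisfies (ii), hence
(iii). As noted above, the valid strategies of an $\Id$-free context are then
exactly the denotations of its closed substitutions. By faithfulness, the
hypothesis of (ii) is therefore equivalent to the premise of $(\omega)$.\qed

\medskip
Together with Theorems~\ref{thm:cwf}--\ref{thm:faith}, this proves
Theorem~\ref{thm:main}. The two completeness statements of~\cite{AJV} correspond
to the cases $x:A\vdash B$ and $\vdash\Pi_{x:A}\Id_B(f,g)$ of (iii), for
$\Id$-free $A$ and $B$.

\begin{remark}
One may prefer an extensionality rule on types: for $\Id$-free $\Gamma$,
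identify $\Pi_\Gamma B$ with $\Pi_\Gamma C$ when $B^T=C^T$ and
$B[\sigma]\equiv C[\sigma]$ for all closed $\sigma$. Taking $B=\Id_A(a,a)$ and
$C=\Id_A(a,b)$ shows that this implies $(\omega)$. There is a sound theory
closed under it, namely $\DTT$ with all the equations between closed types that
hold in the model. Indeed, $\Pi$ uses only the fibres over valid strategies, and
these strategies are definable. So our results cover this variant too.
\end{remark}

Finally, the rules of $\DTT_0$ do not suffice on their own. Take $f_0$ and $g_0$
from~\eqref{eq:fg}.

\begin{proposition}\label{prop:need}
The type $\Pi_{F:(\BB\to\BB)\to\BB}\,\Id_\BB(Ff_0,Fg_0)$ has a term in the model
but none in $\DTT_0$.
\end{proposition}

We have $g_0\lesssim f_0$, so $Ff_0=Fg_0$ for every strategy $F$ with
$Fg_0\neq\bot$. Hence $\lambda F.Ff_0$ is a term of this type. For the same
reason, it is a term in the model of~\cite{AJV}.

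For the second claim we use a countermodel in the style of~\cite{Str,PT}.
Interpret $\STT$ in sets, with $O\cup\{\bot\}$ at ground types, full function
spaces, and a $\cs$ that is strict in its first argument. All equations of
$\STT$ hold. Interpret a type of $\DTT_0$ by a family of subsets of its erasure,
using the clauses for $\Vdash$ with each primed variable set equal to its
unprimed partner. The checks in Theorems~\ref{thm:cwf}--\ref{thm:id} and the
soundness part of Theorem~\ref{thm:faith} go through with the same
identification. Now let $F(h)$ be $\ttt$ if $h(\bot)=\bot$ and $\fff$ otherwise.
This $F$ is valid, as it always returns a Boolean. Since $Ff_0\neq Fg_0$, the
type is empty in this model.\qed

\medskip
Replacing $\Id_\BB$ by a finite family like $\Eq$ gives an $\Id$-free example.

\section{Future Work}

The construction leaves several questions open:
\begin{itemize}
\item definability when $\Id$-types occur in the domain of a $\Pi$. Our argument
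stops there, because an $\Id$-type over functions distinguishes strategies with
a common proxy, so that Lemma~\ref{lem:inv} fails;
\item a finitary replacement for $(\omega)$ at $\Id$-free types, where we use it
only for equations between indices;
\item completeness over infinite ground types, where a checker cannot tabulate
its argument;
\item a direct comparison of least proxies with the subgames of~\cite{AJV}.
\end{itemize}

\end{document}
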